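\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
{\Large\bf A short construction of random dynamical systems for coalescing stochastic flows on $\R$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip20pt

{\bf Abstract.} A short proof is given of Riabov's theorem that coalescing stochastic flows on $\R$ are generated by random dynamical systems. Two of the original hypotheses, a bound on meeting times and the absence of atoms, are not needed. The result therefore holds for every consistent coalescing Feller family with continuous trajectories.

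\section{Introduction}

The subject of this paper is the representation of a coalescing stochastic flow on $\R$ by a random dynamical system. The model case is the Arratia flow \cite{Arratia}, in which a Brownian particle leaves every point of time-space, and particles are independent until they meet and stay together afterwards. One asks for a version of the flow that is jointly measurable, obeys the composition law with no exceptional set, and is covariant under a measure-preserving group of time shifts. For flows of continuous mappings such versions come from perfection theorems \cite{Arnold, KS}. The mappings of the Arratia flow are step functions, and these theorems do not apply.

We use the setting of \cite{LJR, Riabov}. For $n\geq 1$ let $\{P^{(n)}_t:t\geq 0\}$ be a transition probability on $\R^n$, and put $T^{(n)}_tf(x)=\int f(y)P^{(n)}_t(x,dy)$. The hypotheses are as follows.

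\medskip
{\bf TP1} (Feller property) $T^{(n)}$ is a Feller semigroup on $C_0(\R^n)$.

{\bf TP2} (consistency) For $i_1<\ldots<i_k$, the projection $y\mapsto(y_{i_1},\ldots,y_{i_k})$ takes $P^{(n)}_t(x,\cdot)$ to $P^{(k)}_t((x_{i_1},\ldots,x_{i_k}),\cdot)$.

{\bf TP3} (coalescence) $P^{(2)}_t((x,x),\cdot)$ is carried by the diagonal of $\R^2$.

{\bf TP4} (continuity) $P^{(1)}_t(x,(x-\varepsilon,x+\varepsilon)^c)=o(t)$ as $t\to 0$, for every $x$ and $\varepsilon>0$.
\medskip

A Feller process has a c\`adl\`ag strong Markov version, and under {\bf TP4} this version is continuous \cite[Ch.~4, Th.~2.7, Prop.~2.9]{EK}. Applied to each coordinate, this shows that $P^{(n)}$ defines a continuous strong Markov process in $\R^n$, the \emph{$n$-point motion}. Apart from these facts, the proof uses only basic measure theory and Kolmogorov's extension theorem.

\begin{definition}\cite{Riabov}
A family $\{\psi_{s,t}(x):s\leq t,\ x\in\R\}$ of random variables is a \emph{stochastic flow of mappings generated by} $\{P^{(n)}\}$ if it has three properties.

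{\bf SF1} Each $\psi_{s,t}:\Omega\times\R\to\R$ is measurable.

{\bf SF2} $\psi_{s,t}(\psi_{r,s}(x))=\psi_{r,t}(x)$ a.s., whenever $r\leq s\leq t$ and $x\in\R$.

{\bf SF3} Let $\mathcal{F}^\psi_s=\sigma(\psi_{p,q}(x):p\leq q\leq s,\ x\in\R)$. If $s\leq t$, $B\in\mathcal{B}(\R^n)$, and $\xi$ is an $\mathcal{F}^\psi_s$-measurable random vector in $\R^n$, then
$$
\mathbb{P}(\psi_{s,t}(\xi)\in B\,|\,\mathcal{F}^\psi_s)=P^{(n)}_{t-s}(\xi,B)\quad\mbox{a.s.},
$$
where $\psi_{s,t}$ acts on each coordinate of $\xi$.
\end{definition}

\begin{definition}\cite{Arnold}
A \emph{metric dynamical system} is a probability space $(\Omega,\mathcal{F},\mathbb{P})$ with a group $\{\theta_h,h\in\R\}$ of measure-preserving transformations such that $(h,\omega)\mapsto\theta_h\omega$ is measurable. A \emph{random dynamical system} over $\theta$ is a mapping $\varphi:\R_+\times\Omega\times\R\to\R$ with two properties.

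{\bf RDS1} $\varphi$ is jointly measurable.

{\bf RDS2} $\varphi(0,\omega,x)=x$ and $\varphi(t+s,\omega,x)=\varphi(t,\theta_s\omega,\varphi(s,\omega,x))$ for all $s,t\geq 0$, $\omega\in\Omega$, $x\in\R$.
\end{definition}

The flows of Le Jan and Raimond \cite{LJR} obey the composition law only outside null sets that depend on the arguments. Darling's flows \cite{Darling} obey it everywhere but are not jointly measurable. Riabov \cite[Th.~1.1]{Riabov} obtained a random dynamical system under {\bf TP1--TP4} and two more conditions: {\bf TP5}, a local bound on the probability that two particles fail to meet, and {\bf TP6}, the absence of atoms of $P^{(1)}_t(x,\cdot)$ for $t>0$. His proof introduces a shift-invariant space of flows and shows that evaluation is measurable on it. He then places the flow in this space by proving that, at all times simultaneously, a countable skeleton of trajectories is dense and coalesces instantly to a locally finite set. The construction of dual flows in \cite{Dual} follows the same plan. Raimond and Riabov \cite{RR} obtain measurable versions with an exact composition law on metric graphs, by means of a compactness condition, a measurable selection and an analysis of bifurcation points.

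We prove the following statement, which contains \cite[Th.~1.1]{Riabov}.

\begin{theorem}\label{thm}
Let $\{P^{(n)}:n\geq 1\}$ satisfy {\bf TP1--TP4}. There are a metric dynamical system $(\Omega,\mathcal{F},\mathbb{P},\{\theta_h,h\in\R\})$ and a random dynamical system $\varphi$ over $\theta$ for which
$$
\psi_{s,t}(\omega,x)=\varphi(t-s,\theta_s\omega,x)
$$
is a stochastic flow of mappings generated by $\{P^{(n)}:n\geq 1\}$.
\end{theorem}

The proof rests on two observations. First, call a point of time-space \emph{pinched} if it lies between skeleton trajectories whose later positions are arbitrarily close. The same trajectories pinch every later position of the particle, so the composition law is automatic at such points. By the Feller property a given point is almost surely pinched. The remaining points can therefore be sent onto one skeleton trajectory, and we never have to study them. Second, it is enough to have covariance under \emph{integer} shifts, which the skeleton has by construction. A uniformly distributed origin of time then supplies all real shifts. As a result the proof needs no special space of flows, no density or local finiteness at all times, and no quantitative estimate.

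Several ingredients are borrowed. Skeletons go back to \cite{Arratia, TW, FINR}. Lemma \ref{lem:skeleton} is the standard construction of one (cf.\ \cite[L.~3.1]{Riabov}), and the envelope \eqref{eq:g} is the one used in \cite{Riabov}. Squeezing between two trajectories is the usual proof that a given point emits only one path of the Brownian web \cite{FINR, SSS}, and the points that are not pinched are close relatives of the bifurcation points of \cite{RR}. The random origin of time is the classical suspension of a measure-preserving transformation \cite{Ambrose}; a related lift of periodic semiflows to cocycles is used in \cite{FZ}. The contribution here is the way these devices are combined.

Section 2 is deterministic and defines $\Omega$, $\theta$ and $\varphi$. Section 3 supplies the probability measure and completes the proof. Section 4 contains examples. The appendix compares our version of the flow with that of \cite{Riabov}.

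\section{Measurable space of skeletons}

Put $I=\Q^2$, write its elements as $i=(p_i,u_i)$, and let $I_s=\{i\in I:p_i\leq s\}$. Let $\mathcal{C}$ be the set of families $\gamma=(\gamma_i)_{i\in I}$ of continuous functions $\gamma_i:[p_i,\infty)\to\R$ with $\gamma_i(p_i)=u_i$. It is a Polish space under locally uniform convergence of each $\gamma_i$.

\begin{definition}
The space of \emph{skeletons} $\mathbb{S}$ consists of those $\gamma\in\mathcal{C}$ for which
\begin{equation}\label{eq:order}
\gamma_i(s)\leq\gamma_j(s)\ \Longrightarrow\ \gamma_i(t)\leq\gamma_j(t)\qquad(s\leq t,\ i,j\in I_s).
\end{equation}
\end{definition}

The set $\mathbb{S}$ is Borel. Indeed, its complement is the union over $i,j,n$ of the closed sets on which $\gamma_i(s)\leq\gamma_j(s)$ and $\gamma_i(t)\geq\gamma_j(t)+1/n$ for some $p_i\vee p_j\leq s\leq t\leq n$. The unit shift
$$
(S\gamma)_{(p,u)}(t)=\gamma_{(p+1,u)}(t+1)
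$$
is a homeomorphism of $\mathcal{C}$ that maps $\mathbb{S}$ onto itself.

\begin{definition}
Fix $\gamma\in\mathbb{S}$. A pair $(i,j)\in I_s\times I_s$ \emph{brackets} the point $(s,x)$ if $\gamma_i(s)\leq x\leq\gamma_j(s)$. The point $(s,x)$ is \emph{pinched} if for every rational $q>s$
$$
\inf\{\gamma_j(q)-\gamma_i(q):(i,j)\mbox{ brackets }(s,x)\}=0\qquad(\inf\emptyset=\infty).
$$
\end{definition}

Let $(s,x)$ be pinched and let $q>s$ be rational. By \eqref{eq:order} the number
\begin{equation}\label{eq:g}
g_{s,x}(q)=\inf\{\gamma_j(q):j\in I_s,\ \gamma_j(s)\geq x\}
\end{equation}
lies in $[\gamma_i(q),\gamma_j(q)]$ for every pair $(i,j)$ that brackets $(s,x)$. It is the only such number, because these intervals can be arbitrarily short. Define $\Psi_{s,s}(\gamma,x)=x$, and for $t>s$
\begin{equation}\label{eq:Psi}
\Psi_{s,t}(\gamma,x)=
\begin{cases}
\displaystyle\limsup_{q\downarrow t,\ q\in\Q}g_{s,x}(q)&\mbox{if $(s,x)$ is pinched},\\[2mm]
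\gamma_{(\lfloor s\rfloor,0)}(t)&\mbox{otherwise}.
\end{cases}
\end{equation}
We usually omit the argument $\gamma$. If $(s,x)$ is pinched and $(i,j)$ brackets it, then the continuity of $\gamma_i$ and $\gamma_j$ gives
\begin{equation}\label{eq:squeeze}
\gamma_i(t)\leq\Psi_{s,t}(x)\leq\gamma_j(t)\qquad\mbox{for all }t\geq s.
\end{equation}
In particular, $\Psi$ is finite.

\begin{lemma}\label{lem:flow}
The mapping $(s,t,\gamma,x)\mapsto\Psi_{s,t}(\gamma,x)$ is Borel. For all $\gamma\in\mathbb{S}$, $x\in\R$ and $r\leq s\leq t$,
$$
\Psi_{s,t}(\Psi_{r,s}(x))=\Psi_{r,t}(x),\qquad \Psi_{s,t}(S\gamma,x)=\Psi_{s+1,t+1}(\gamma,x).
$$
\end{lemma}

\begin{proof}
For fixed $i,j$, the triples $(s,\gamma,x)$ such that $(i,j)$ brackets $(s,x)$ form a closed set. The definition of $\Psi$ involves only these sets, evaluations of the paths, and countable infima and suprema. Hence $\Psi$ is Borel. The second identity holds because $\Q+1=\Q$ and $\lfloor s+1\rfloor=\lfloor s\rfloor+1$.

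For the first identity we may assume $r<s<t$. Put $y=\Psi_{r,s}(x)$.

Suppose that $(r,x)$ is pinched. By \eqref{eq:squeeze}, every pair that brackets $(r,x)$ also brackets $(s,y)$. So $(s,y)$ is pinched, and for rational $q>s$ the number $g_{s,y}(q)$ lies in all the intervals that single out $g_{r,x}(q)$. Thus $g_{s,y}(q)=g_{r,x}(q)$ for these $q$, and $\Psi_{s,t}(y)=\Psi_{r,t}(x)$.

Suppose that $(r,x)$ is not pinched. Then $y=\gamma_k(s)$ with $k=(\lfloor r\rfloor,0)$. The pair $(k,k)$ brackets $(s,y)$, so this point is pinched, and \eqref{eq:squeeze} gives $\Psi_{s,t}(y)=\gamma_k(t)=\Psi_{r,t}(x)$.
\end{proof}

Now let $\Omega=[0,1)\times\mathbb{S}$, with its Borel $\sigma$-field $\mathcal{F}$. For $\omega=(a,\gamma)$ put
$$
\theta_h\omega=\big(\{a+h\},S^{\lfloor a+h\rfloor}\gamma\big),\qquad \varphi(t,\omega,x)=\Psi_{a,a+t}(\gamma,x),
$$
where $\{\cdot\}$ denotes the fractional part.

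\begin{corollary}\label{cor}
The mappings $\theta_h$ form a jointly measurable group, $\varphi$ satisfies {\bf RDS1} and {\bf RDS2}, and
\begin{equation}\label{eq:psi}
\psi_{s,t}(\omega,x):=\varphi(t-s,\theta_s\omega,x)=\Psi_{a+s,a+t}(\gamma,x).
\end{equation}
\end{corollary}

\begin{proof}
The mapping $(h,\omega)\mapsto\theta_h\omega$ is continuous on each of the countably many Borel sets where $\lfloor a+h\rfloor$ is constant. The group law follows from $\lfloor a+s\rfloor+\lfloor\{a+s\}+h\rfloor=\lfloor a+s+h\rfloor$. In Lemma \ref{lem:flow}, the measurability gives {\bf RDS1}, the second identity gives \eqref{eq:psi}, and the first identity then gives {\bf RDS2}.
\end{proof}

\section{Random dynamical system}

We begin with two consequences of the hypotheses. First, $T^{(n)}_tf$ is continuous for every bounded continuous $f$. This follows from {\bf TP1}, since vague convergence of probability measures to a probability measure is weak convergence.

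Second, {\bf TP2} holds for arbitrary indices $i_1,\ldots,i_k\in\{1,\ldots,n\}$, in any order and with repetitions. To see this, consider $P^{(kn)}_t((x,\ldots,x),\cdot)$, where the starting point consists of $k$ copies of $x\in\R^n$. By {\bf TP2} and {\bf TP3}, the $k$ blocks of coordinates are a.s.\ equal and have law $P^{(n)}_t(x,\cdot)$. Choosing the $i_l$-th coordinate of the $l$-th block, $l=1,\ldots,k$, is a projection with increasing indices, to which {\bf TP2} applies.

Given a probability measure $\nu$ on skeletons, let $\mathcal{G}_s$ be the $\sigma$-field generated by the variables $\gamma_i(r)$, $p_i\leq r\leq s$, and the Borel $\nu$-null sets.

\begin{lemma}\label{lem:skeleton}
There is an $S$-invariant probability measure $\nu$ on $\mathbb{S}$ such that for all $s\leq t$, $i_1,\ldots,i_n\in I_s$ and bounded Borel $f$,
\begin{equation}\label{eq:markov}
\E_\nu\big[f(\gamma_{i_1}(t),\ldots,\gamma_{i_n}(t))\,\big|\,\mathcal{G}_s\big]=T^{(n)}_{t-s}f(\gamma_{i_1}(s),\ldots,\gamma_{i_n}(s)).
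\end{equation}
\end{lemma}

\begin{proof}
For a finite set $J\subset I$, define a law $\nu_J$ of $(\gamma_i)_{i\in J}$ as follows. Particle $i$ is born at time $p_i$ at the point $u_i$. Between consecutive birth times, and after the last one, the $N$ particles already born perform the $N$-point motion from their current positions.

Then \eqref{eq:markov} holds under $\nu_J$ for indices in $J$, with the past of these particles in place of $\mathcal{G}_s$. If no birth occurs in $(s,t)$, this is the Markov property together with the extended form of {\bf TP2}. In general, condition successively at the birth times in $(s,t)$.

Conversely, \eqref{eq:markov} and the starting points determine all finite-dimensional distributions: arrange the observation times and birth times in increasing order and condition on each in turn. Hence the laws $\nu_J$ are consistent. Kolmogorov's theorem gives a measure $\nu$ on $\mathcal{C}$ with these marginals, and it satisfies \eqref{eq:markov} by a monotone class argument. The measure $\nu\circ S^{-1}$ also satisfies \eqref{eq:markov}, so it equals $\nu$.

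Finally, from time $p_i\vee p_j$ on, $(\gamma_i,\gamma_j)$ is a two-point motion. By the strong Markov property and {\bf TP3}, the two paths a.s.\ coincide after their first meeting. Being continuous, they cannot change order without meeting. Thus $\nu(\mathbb{S})=1$.
\end{proof}

Since $I$ is countable, \eqref{eq:markov} remains true for $\mathcal{G}_s$-measurable random indices in $I_s$.

\begin{lemma}\label{lem:pinch}
Let $s\in\R$ and let $\xi=(\xi_1,\ldots,\xi_n)$ be $\mathcal{G}_s$-measurable. Then $\nu$-a.s.\ all the points $(s,\xi_k)$ are pinched. For $t\geq s$ the vector $\Psi_{s,t}(\xi)$ is $\mathcal{G}_t$-measurable, and for bounded continuous $f$
\begin{equation}\label{eq:law}
\E_\nu\big[f(\Psi_{s,t}(\xi))\,\big|\,\mathcal{G}_s\big]=T^{(n)}_{t-s}f(\xi).
\end{equation}
\end{lemma}

\begin{proof}
For rational $u$ and $p<s$, the variable $\gamma_{(p,u)}(s)$ has law $P^{(1)}_{s-p}(u,\cdot)$. It therefore tends to $u$ in probability as $p\uparrow s$. Consequently, for our fixed $s$, the set $\{\gamma_i(s):i\in I_s\}$ is a.s.\ dense in $\R$.

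Fix an enumeration of $I$. For $m\geq 1$ let $i^m_k$ and $j^m_k$ be the first indices in $I_s$ with
$$
\xi_k-\tfrac1m<\gamma_{i^m_k}(s)\leq\xi_k\leq\gamma_{j^m_k}(s)<\xi_k+\tfrac1m .
$$
They exist a.s., are $\mathcal{G}_s$-measurable, and bracket $(s,\xi_k)$. Put $d(y,z)=|y-z|\wedge 1$. For every $t\geq s$, by \eqref{eq:markov}, the continuity of $T^{(2)}_{t-s}d$ and {\bf TP3},
\begin{equation}\label{eq:width}
\begin{aligned}
\E_\nu\, d\big(\gamma_{i^m_k}(t),\gamma_{j^m_k}(t)\big)
&=\E_\nu\, T^{(2)}_{t-s}d\big(\gamma_{i^m_k}(s),\gamma_{j^m_k}(s)\big)\\
&\longrightarrow\E_\nu\, T^{(2)}_{t-s}d(\xi_k,\xi_k)=0,\qquad m\to\infty .
\end{aligned}
\end{equation}
Applied to all rational $t>s$, this shows that $(s,\xi_k)$ is a.s.\ pinched.

Now \eqref{eq:squeeze} and \eqref{eq:width} show that, for every $t\geq s$,
$$
\gamma_{j^m_k}(t)\to\Psi_{s,t}(\xi_k)\quad\mbox{in probability}.
$$
So $\Psi_{s,t}(\xi)$ is $\mathcal{G}_t$-measurable. Write \eqref{eq:markov} for the indices $j^m_1,\ldots,j^m_n$ and let $m\to\infty$. Since $f$ and $T^{(n)}_{t-s}f$ are bounded and continuous, the two sides converge in $L^1$ to the two sides of \eqref{eq:law}.
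\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\mathbb{P}$ be the product of Lebesgue measure on $[0,1)$ and $\nu$. The shift $S$ preserves $\nu$, and the rotation $a\mapsto\{a+h\}$ preserves Lebesgue measure. Hence, for bounded measurable $F$,
$$
\E\, F\circ\theta_h=\int_0^1\E_\nu F(\{a+h\},\gamma)\,da=\E F .
$$
By Corollary \ref{cor}, $\varphi$ is a random dynamical system over the metric dynamical system $(\Omega,\mathcal{F},\mathbb{P},\theta)$. Properties {\bf SF1} and {\bf SF2} follow from \eqref{eq:psi} and Lemma \ref{lem:flow}.

To prove {\bf SF3}, let $A\in\mathcal{F}^\psi_s$ and let $\xi$ be an $\mathcal{F}^\psi_s$-measurable random vector. For fixed $a$, a generator $\psi_{p,q}(x)$ of $\mathcal{F}^\psi_s$ becomes the function $\Psi_{a+p,a+q}(x)$ of $\gamma$, which is $\mathcal{G}_{a+s}$-measurable by Lemma \ref{lem:pinch}. Hence the sections $A_a=\{\gamma:(a,\gamma)\in A\}$ and $\xi_a=\xi(a,\cdot)$ are $\mathcal{G}_{a+s}$-measurable. For bounded continuous $f$, Fubini's theorem and \eqref{eq:law} give
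$$
\begin{aligned}
\E\big[1_Af(\psi_{s,t}(\xi))\big]
&=\int_0^1\E_\nu\big[1_{A_a}f(\Psi_{a+s,a+t}(\xi_a))\big]\,da\\
&=\int_0^1\E_\nu\big[1_{A_a}T^{(n)}_{t-s}f(\xi_a)\big]\,da
=\E\big[1_AT^{(n)}_{t-s}f(\xi)\big].
\end{aligned}
$$
Both sides are integrals of $f$ against finite Borel measures on $\R^n$, so the equality extends to $f=1_B$. This is {\bf SF3}.
\end{proof}

\section{Examples}

\subsection{Coalescing diffusions and Harris flows}

Two classes of examples are treated in \cite[Sect.~4]{Riabov}. The first consists of solutions of $dX=a(X)dt+b(X)dw$, with Lipschitz $a,b$ and $b>0$, that are independent until they meet; it contains the Arratia flow. The second is a class of coalescing Harris flows \cite{Harris}. Both satisfy {\bf TP1--TP4}, so Theorem \ref{thm} applies to them.

\subsection{Flows with atoms or without coalescence}

\begin{example}
Consider Brownian motions stopped at the origin, independent until they meet and equal afterwards. Two such particles started from $x$ and $y$ meet before a given time $t>0$ with probability tending to $1$ as $y\to x$, both for $x\ne 0$ and for $x=0$. By \cite[Th.~4.1]{LJR} this implies {\bf TP1--TP3}, and {\bf TP4} is clear. The transition probabilities have an atom at $0$, so {\bf TP6} fails, but Theorem \ref{thm} applies.
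\end{example}

\begin{example}
Solutions of $dX=a(X)dt+b(X)dw$ with bounded Lipschitz coefficients, all driven by the same Wiener process, satisfy {\bf TP1--TP4}. Distinct solutions never meet, so {\bf TP5} fails. Theorem \ref{thm} thus covers these classical flows together with the coalescing ones.
\end{example}

\section{Appendix. On versions of the flow}

Nothing in this section is used in the proof. Properties {\bf SF1--SF3} determine the finite-dimensional distributions of a flow \cite[Sect.~5]{Riabov}. Under {\bf TP1--TP6}, our flow and Riabov's therefore have the same law.

Riabov's version has further features that are not part of the statement of his theorem. All its trajectories are continuous, all its mappings are monotone, and it is defined on a space of flows with no auxiliary variable. We do not claim these features for our version. Our base contains the phase $a$, so it has a rotation as a factor, and a trajectory that starts from a point that is not pinched may jump at its initial time.

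At pinched points, monotonicity does hold: by \eqref{eq:g} and \eqref{eq:Psi}, $\Psi_{s,t}$ is nondecreasing on the set of $x$ for which $(s,x)$ is pinched. Also, the trajectory from any given point $(s,x)$ is a.s.\ continuous. Indeed, by Lemmas \ref{lem:flow} and \ref{lem:pinch} it has the finite-dimensional distributions of the one-point motion. So at rational times it a.s.\ agrees with a continuous function on $[s,\infty)$ that starts at $x$. Since $(s,x)$ is a.s.\ pinched, these values are $g_{s,x}(q)$, and \eqref{eq:Psi} shows that the trajectory equals this function at all times.

\end{document}
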